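\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ult}{{\textstyle\prod_{\cU}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
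\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\title{Ravenel's realization problem for formal modules over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the Dedekind domains $A$ of characteristic zero for which the classifying ring of formal $A$-modules is the complex bordism of a spectrum. This happens exactly when every completion of $A$ with finite residue field is one of the rings $\Z_p$. In particular, Ravenel's algebraic extension of the sphere spectrum exists for no number field other than $\Q$, Galois or not, and for no $p$-adic field other than $\Q_p$. It fails to exist even $K(n)$-locally, for infinitely many $n$. The proof is independent of an earlier argument of Salch, in which we point out two errors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

This paper concerns a realization problem raised by Ravenel in \cite{Rav84}. For a commutative ring $A$, a \emph{formal $A$-module} is a one-dimensional formal group law over an $A$-algebra, together with an action $\rho$ of $A$ whose derivative is the structure map. Formal $A$-modules are classified by a graded algebra $L^A$ over Lazard's ring $L=MU_*$. When $A$ is the ring of integers of a $p$-adic field, the $A$-typical ones are classified by a $BP_*$-algebra $V^A$.

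\begin{question}\label{question}
For which $A$ is there a spectrum $X$ with $MU_*X\cong L^A$ as graded $MU_*$-modules? For which $p$-adic rings of integers $A$ is there one with $BP_*X\cong V^A$ as graded $BP_*$-modules?
\end{question}

Such an $X$ would be an ``algebraic extension of the sphere spectrum.'' Ravenel asked the first question for $p$-adic rings of integers; the global and $p$-typical versions are stated in \cite{Sal}. Pearlman \cite{Pea} realized $V^A$ as the homotopy of a $BP$-module in the totally ramified case. Lawson \cite{Law} excluded realizations with enough multiplicative structure, and excluded all realizations for $A=\Z_2[i]$. The closest earlier work is Salch's paper \cite{Sal}. It states a negative answer for all $p$-adic fields other than $\Q_p$. It also states one for those number fields in which some prime is unramified, not completely split, and has all its factors of the same degree, for instance nontrivial Galois extensions of $\Q$.

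Our answer needs no hypothesis on the number field, and it covers all Dedekind domains of characteristic zero.

\begin{theorem}\label{main}
Let $A$ be a Dedekind domain of characteristic zero. There is a spectrum $X$ with $MU_*X\cong L^A$ as graded $MU_*$-modules if and only if, for every maximal ideal $\fp$ with finite residue field, the completion $\hat A_\fp$ is $\Z_p$, where $p$ is the residue characteristic.
\end{theorem}

Consequently no such spectrum exists when $A$ is any order in any number field other than $\Q$, and the local and $p$-typical questions also have negative answers (Corollary~\ref{ravenel}). We prove more than this: the Morava module of the hypothetical spectrum is already unrealizable at infinitely many finite heights (Theorem~\ref{morava}). Our method gives no explicit bound for the first such height.

\begin{remark}
We use no result of \cite{Sal}, because two steps there are incorrect.

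First, Section~5 of \cite{Sal} treats $L^A$ as a sum of suspensions of $V^A$ \emph{as a $BP_*$-module}. If the residue field of $A$ is larger than $\F_p$, this is false: $v_1$ acts by zero on $V^A$ and injectively on $L^A$. This step is used for the global case and for the local fields which are not totally ramified.

Second, the main theorem of Section~4 of \cite{Sal} asserts that, for nontrivial totally ramified $A$, a spectrum whose $BP$-homology is a $V^A$-module is $K(n)$-acyclic for all $n>0$. Take $A=\Z_p[p^{1/n}]$ with $n\geq2$, and let $X$ be the $2$-periodic Morava $K$-theory of the height $n$ Honda law over $\F_p$. Then $A$ acts on that law, with $p^{1/n}$ acting as Frobenius. The ring $BP_*X$ classifies strict isomorphisms from it to a $p$-typical law, so transport of structure makes $BP_*X$ a graded $V^A$-algebra. But $K(n)_*X\neq0$. The remaining local cases in \cite{Sal} rest on this assertion.

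The $p$-typical case with residue field larger than $\F_p$ is not affected.
\end{remark}

Here is the idea of the proof. A spectrum $X$ gives a module $E\wedge X$ over Lubin--Tate theory, with a coherent action of the stabilizer group. We restrict to a free abelian group of power series in Frobenius and study the first obstruction to such an action. As the height grows, certain homology groups of this group vanish. That vanishing, together with the formula $\beta Q^1\tau_0=\pm\xi_1$, forces the obstruction for the residue field to be nonzero on a $p$th divided power. We then lift this divided power to the moduli of formal $A$-modules.

Several ideas come from elsewhere. Dyer--Lashof operations were brought to this problem by Lawson \cite{Law}, who applied them to a ring structure on $X$; we apply them to auxiliary rings. Nave \cite{Nav} used finite subgroups of the stabilizer group to obstruct Smith--Toda complexes. Petrov \cite{Pet} used the link between $p$th exterior powers and Frobenius twists to obstruct formality, and this suggested Proposition~\ref{residue}. Ultraproducts were used in chromatic homotopy theory in \cite{BSS}, with the prime varying; here the height varies.

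\begin{conventions}
\begin{enumerate}
\item For a spectrum or chain complex $Y$ with an action of a group $\Gamma$, we write $H_j(\Gamma;Y)=\pi_jY_{h\Gamma}$. We write $Y[j]$ for the $j$-fold suspension, and call $Y$ \emph{$c$-connective} if $\pi_jY=0$ for $j<c$.
\item A \emph{$C$-structure} on a formal group law or bud is a ring map from $C$ to its endomorphism ring. An \emph{$m$-bud} is taken modulo degree $p^m$. The coefficient of $x^{p^i}$ in $[p](x)$ is $v_i$.
\item $\Div^a$ is the $a$th divided power functor.
\item We use the following facts from \cite[\S21]{Haz}. The formation of $L^A$ commutes with localization of $A$, and $L^A\otimes\Q=L\otimes A\otimes\Q$. If $A$ is a discrete valuation ring, then $L^A$ is polynomial over $A$, with one generator in each positive even degree. So $L^A$ is torsion-free for Dedekind domains of characteristic zero.
\end{enumerate}
\end{conventions}

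\section{The map $L\to L^A$ near the additive formal group.}\label{algebra}

From here through Corollary~\ref{BPcor}, $A$ is a Dedekind domain of characteristic zero, and $\fp$ is a maximal ideal with residue field $\kappa=\F_{p^f}$ and ramification index $e$ over $p$, where $ef>1$. Let $K$ be the fraction field of $\hat A_\fp$.

Choose a finite totally ramified extension $K_0/\Q_p$ and an integer $d$ with $K\subseteq K_0\Q_{p^d}$. For example, take for $K_0$ the fixed field of a Frobenius lift in the maximal unramified extension of the Galois closure of $K$. Then $f\mid d$, and $d$ may be replaced by any multiple. Put $k=\F_{p^d}$.

The letter $C$ stands for any of the three rings $A_\fp$, $\kappa$, $\F_p$. Put
\[ J^C=\begin{cases}\{i\geq0: f\nmid i\}&\text{if $C=A_\fp$ and $e=1$,}\\ \{i:i\geq0\}&\text{otherwise.}\end{cases}\]
Since $ef>1$, the set $J^C$ always contains $d-1,2d-1,\dots$. This is the only use of the hypothesis $ef>1$.

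Let $L_m$ and $L^C_m$ classify $m$-buds and formal $C$-module $m$-buds. Let $\fq\subset L_m$ and $\fn\subset L_m^C$ be their homogeneous maximal ideals containing $p$.

\begin{lemma}\label{kernel}
The ring $L_m^C$ is a finitely generated polynomial $C$-algebra. The kernel of $\fq/\fq^2\otimes_{\F_p}k\to\fn/\fn^2\otimes_{L^C_m}k$ has as a basis the $v_i$ with $i<m$ and $i\in J^C$.
\end{lemma}
\begin{proof}
Suppose first that $C$ is an unramified discrete valuation ring with residue field $\F_{p^f}$, for any $f\geq1$. If $i>0$ and $f\mid i$, consider the reduction of the Lubin--Tate module with $[p](x)=px+x^{p^i}$. It is additive below degree $p^i$ and has $v_i=1$. So $v_i\notin\fn^2$, and these $v_i$ can be taken among the polynomial generators of $L^C$. Also $v_0=p\notin\fn^2$.

In characteristic $p$, the lowest nonzero term of $[p](x)$ has degree $p^i$ for some $i$, and commutation with $C$ forces $f\mid i$. Hence $L^{C/p}=L^C/(p,v_f,v_{2f},\dots)$, which is polynomial over $C/p$. So $L^C$ is polynomial for each of our three rings. The ring $L^C_m$ is presented by the generators and relations of $L^C$ in degrees below $2(p^m-1)$, so it is polynomial too.

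The space $\fq/\fq^2$ has dimension one in each degree $2(j-1)$ with $1\leq j<p^m$. For $j=p^i$ it is spanned by $v_i$. If $j$ is not a power of $p$, conjugating the additive $C$-module over $k[\epsilon]/\epsilon^2$ by $x+\epsilon x^j$ gives a nonadditive law. So the map is injective in that degree.

If $C$ is a field, then every $v_i$ is zero. If $C=A_\fp$ and $e>1$, write $p=ab$ with $a,b$ in the maximal ideal. Then $[p]=\rho(a)\circ\rho(b)$ has all its coefficients in $\fn^2$. If $e=1$, the identity $[p]\circ\rho(a)=\rho(a)\circ[p]$ gives $(a^{p^i}-a)v_i\in\fn^2$ for all $a$. So $v_i\in\fn^2$ when $f\nmid i$, and we have seen that $v_i\notin\fn^2$ when $f\mid i$.
\end{proof}

We now approximate the additive $A$-module by modules of finite height. Let $\varpi$ be a uniformizer of $K_0$ and let $h$ be a positive multiple of $d$. Let $G_h$ be the reduction of the Lubin--Tate group of $K_0\Q_{p^h}$ with $[\varpi](x)=\varpi x+x^{p^h}$ \cite{LT65}. It has height $n=h[K_0:\Q_p]$. By the uniqueness in the Lubin--Tate construction, $G_h$ is defined over $\F_p$ and its $A_\fp$-structure $\rho_h$ is defined over $k$. For the same reason,
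\begin{equation}\label{additive}
G_h(x,y)\equiv x+y,\qquad \rho_h(a)(x)\equiv\bar ax\qquad\text{modulo degree }p^h.
\end{equation}

Let $r$ be the integer chosen in Section~\ref{appendix}. Define subgroups of $1+s\Z[[s]]$ by
\[ \Gamma=\langle 1-s^j:1\leq j\leq dr\rangle\ \supseteq\ \Gamma'=\langle 1-s^{dj}:1\leq j\leq r\rangle .\]
Both are free abelian of finite rank. Substituting the Frobenius endomorphism $\phi(x)=x^p$ for $s$ gives a homomorphism $\Gamma\to\Aut(G_h)$, and $\Gamma'$ commutes with $\rho_h$. These groups also act by multiplication on
\[ V=k((s))/k[[s]]\quad\text{and}\quad V'=k((s^d))/k[[s^d]]\subseteq V,\]
respectively.

Let $E_0$ be the Lubin--Tate deformation ring of $G_h$ over $k$, with maximal ideal $\fm$ and universal deformation $\tilde G$. The elements $v_0,\dots,v_{n-1}$ form a regular system of parameters \cite{LT66}. For $1\leq m\leq h$ put
\[ S=E_0\otimes_LL^A,\qquad S_m^C=E_0\otimes_{L_m}L_m^C.\]
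These rings classify $A$-structures on $\tilde G$ and $C$-structures on its $m$-bud. In particular $S_m^{\F_p}=E_0/I_m$, where $I_m=(v_0,\dots,v_{m-1})$.

An automorphism $g$ of $G_h$ acts on $E_0$ and lifts to an isomorphism $\tilde g\colon g_*\tilde G\to\tilde G$. It acts on the rings above by sending the universal structure $\rho$ to $\tilde g^{-1}\rho\tilde g$. By \eqref{additive}, the structure $\rho_h$ gives $\Gamma'$-invariant augmentations from all these rings to $k$. They are compatible with the equivariant maps
\begin{equation}\label{zigzag}
S_m^{A_\fp}\longrightarrow S_m^\kappa\longleftarrow S_m^{\F_p}.
\end{equation}

\begin{lemma}\label{cotangent}
The cotangent complex $\mathbb{L}_{S^C_m/E_0}\otimes k$ has finite-dimensional homotopy groups $U_m^C$ in degree $0$ and $N^C_m$ in degree $1$, and no others. These $\Gamma'$-modules, and the maps between them as $m$ and $C$ vary, do not depend on $h\geq m$. Moreover:
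\begin{enumerate}
\item $N^C=\colim_mN_m^C$ is the span in $V$ of the $s^{-1-i}$ with $i\in J^C$. So it is a finite sum of copies of $V'$, and it contains $V'$.
\item $U^C=\colim_mU_m^C$ is a finite sum of copies of $V'$.
\item For $C=\F_p$ we have $U^C=0$ and $N^C=V$ as $\Gamma$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $L$ is flat over $L_m$, and $L\otimes_{L_m}L_m^C$ is an $MU_*MU$-comodule by transport of structure. Landweber exactness \cite{Lan} therefore gives $\Tor^{L_m}_{>0}(E_0,L^C_m)=0$. So our complex is $\mathbb{L}_{L_m^C/L_m}\otimes k$. Both rings are regular, and the transitivity sequence for $L_m\to L_m^C\to k$ identifies this complex with the cone of the map in Lemma~\ref{kernel}. Thus $N_m^C$ embeds equivariantly in $\pi_1\mathbb{L}_{k/E_0}=\fm/\fm^2$, as the span of the $v_i$ with $i<m$ and $i\in J^C$.

Modulo $\fm^2$ and degree $p^h$ we have $[p](x)\equiv\sum v_ix^{p^i}$. If $g=\sum c_js^j\in\Gamma$, then $\tilde g(x)\equiv\sum c_jx^{p^j}$ modulo $\fm$ and degree $p^h$. Hence $g_*[p]=\tilde g^{-1}[p]\tilde g$ reads
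\[ \sum_i g(v_i)s^i\equiv g\cdot\sum_i v_is^i\pmod{\fm^2,\ s^h}.\]
So $v_i\mapsto s^{-1-i}$ is equivariant, which proves (1).

The dual of $U_m^C$ is the space of $C$-structures on the additive $m$-bud over $k[\epsilon]/\epsilon^2$ of the form
\[a\mapsto\bar ax+\epsilon\sum_{i<m}\delta_i(a)x^{p^i}.\]
Such a formula defines a structure exactly when each $\delta_i$ lies in the space $Z_i$ of additive maps $\delta\colon C\to k$ with $\delta(ab)=\bar a\delta(b)+\bar b^{p^i}\delta(a)$. These maps kill the square of the maximal ideal, so $Z_i$ is finite-dimensional. We have $Z_{i+d}=Z_i$, and $Z_i=0$ for $C=\F_p$. Conjugation by $g\in\Gamma'$ multiplies $\sum\delta_is^i$ by $g$. Dualizing gives $U^C\cong\bigoplus_{i<d}Z_i^*\otimes V'$.
\end{proof}

\section{An obstruction to realizability.}

Let $E$ be the Lubin--Tate spectrum with $\pi_0E=E_0$. By the Goerss--Hopkins--Miller theorem \cite{GH}, it is an $E_\infty$-ring on which the discrete group $\Aut(G_h)$ acts coherently by $E_\infty$-maps. Let $\mu\subset\Z_p^\times$ be the central subgroup of order $p-1$, and let $R=\tau_{\geq0}E^{h\mu}$. Then $\pi_*R=E_0[v]$ with $|v|=2p-2$, and we have $\Gamma$-equivariant $E_\infty$-maps $R\to E_0\to k$. We work with spectra with $\Gamma$-action. Everything in this section restricts to $\Gamma'$, and the constructions also apply to modules on which only $\Gamma'$ acts.

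For an equivariant $E_0$-module $M$, form the derived tensor products
\[ B(M)=M\otimes_{E_0}k,\qquad T(M)=M\otimes_Rk.\]
We regard them as $k$-modules through the right factor. If $M$ is a commutative $E_0$-algebra, then $T(M)\to B(M)$ is a map of $E_\infty$-$k$-algebras.

The elements of $\Gamma$ are strict automorphisms of $G_h$, so they act trivially on $\pi_{2p-2}R\otimes_{E_0}k$. Hence $T(E_0)$ has just two nonzero homotopy groups, each equal to $k$ with trivial action, in degrees $0$ and $2p-1$. Its Postnikov sequence is a cofiber sequence
\[k[2p-1]\xrightarrow{\ \iota\ }T(E_0)\longrightarrow k\]
of equivariant $E_0\wedge k$-modules. Tensoring with $M$ over $E_0$ gives a natural cofiber sequence
\begin{equation}\label{cofiber}
B(M)[2p-1]\longrightarrow T(M)\longrightarrow B(M).
\end{equation}
Its boundary map is our obstruction:
\[ \lambda_M\colon H_{2p}(\Gamma;B(M))\longrightarrow H_0(\Gamma;B(M)).\]
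For $M=k$ or $M=E_0/I_m$ the target is $k$.

\begin{lemma}\label{vanishes}
Suppose $M=\pi_0N$, where $N$ is an equivariant $E^{h\mu}$-module whose homotopy lies in degrees divisible by $2p-2$. Then $\lambda_M=0$.
\end{lemma}
\begin{proof}
We have $(\tau_{\geq0}N)\otimes_RE_0\simeq M$. So the composite $(\tau_{\geq0}N)\otimes_Rk\to T(M)\to B(M)$ is an equivalence, and \eqref{cofiber} splits.
\end{proof}

\begin{lemma}\label{products}
The map $\lambda_k$ vanishes on the image of $H_{2p}(\Gamma;(\tau_{\geq1}B(k))^{\otimes2})$ under multiplication.
\end{lemma}
\begin{proof}
The fiber of $\tau_{\geq1}T(k)\to\tau_{\geq1}B(k)$ is $(2p-1)$-connective. So the tensor square of this map has $2p$-connective fiber, and is surjective on $H_{2p}$. Hence the classes in question lift to $T(k)$.
\end{proof}

The map $H\F_p\to E_0/p$ induces an equivariant map of $E_\infty$-$k$-algebras $k\wedge H\F_p\to T(E_0/p)$, where the source has trivial action. The space $\pi_{2p-2}(k\wedge H\F_p)$ is one-dimensional. Let $\xi$ be a generator; thus $\xi$ is a multiple of $\xi_1$ for odd $p$, and of $\xi_1^2$ for $p=2$.

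\begin{lemma}\label{alpha}
Let $h\geq2$. The equivariant map $\xi\colon k[2p-2]\to T(E_0/p)$ is a composite
\[ k[2p-2]\xrightarrow{\ \theta\ }k[2p-1]\xrightarrow{\ \iota\ }T(E_0)\longrightarrow T(E_0/p),\]
where $\theta\in H^1(\Gamma;k)=\Hom(\Gamma,k)$ is nonzero.
\end{lemma}
\begin{proof}
Let $Z$ be the $p$-local cone on $\alpha_1\in\pi_{2p-3}S^0$, where $\alpha_1=\eta$ if $p=2$. The unit extends to a map $Z\to H\Z_{(p)}$. Since $P^1$ (respectively $Sq^2$) detects $\alpha_1$, the top cell of $Z$ maps to a nonzero multiple of $\xi$. So it suffices to study the map $k\wedge Z\to T(E_0)$ induced by $Z\to H\Z_{(p)}\to E_0$. On $\tau_{\geq1}$ it gives a map $\theta\colon k[2p-2]\to k[2p-1]$.

The maps $R\to R\wedge Z\to E_0$ induce a map of cofibers
\[w\colon R[2p-2]\to(\tau_{\geq1}R)[1],\]
and $\theta=w\otimes_Rk$. The fiber of $w$ is $\tau_{\geq1}(R\wedge Z)$. So $w\otimes_RE_0\in H^1(\Gamma;\pi_{2p-2}R)$ is, up to sign, the class of the extension
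\[0\to\pi_{2p-2}R\to\pi_{2p-2}(R\wedge Z)\to E_0\to0.\]
Now $\alpha_1$ is detected by $t_1$ in the Adams--Novikov spectral sequence \cite[\S4.4]{Rav86}. So $\theta(g)$ is a fixed unit times the coefficient of $x^p$ in the automorphism $g$ of $G_h$. This coefficient is $-1$ for $g=1-s$.
\end{proof}

\section{The obstruction at large heights.}\label{large}

Fix a nonprincipal ultrafilter $\cU$ on the set of positive multiples of $d$. For objects $Y_h$ defined for all large $h$, put
\[\ult Y_h=\colim_{u\in\cU}\prod_{h\in u}Y_h.\]
This construction is exact and lax symmetric monoidal, and it commutes with homotopy groups. It commutes with $H_*(\Gamma;-)$ and $H_*(\Gamma';-)$, because $B\Gamma$ and $B\Gamma'$ are tori. Since $k$ is finite, it sends a constant finite-dimensional $k$-vector space to itself. In particular, the maps $\lambda_k$ give a functional
\[ \lambda\colon H_{2p}(\Gamma;\ult B(k))\to k.\]
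Define $E_\infty$-$k$-algebras with $\Gamma$-action by
\[ B_\infty=\colim_m\ult B(E_0/I_m),\qquad T_\infty=\colim_m\ult T(E_0/I_m).\]
The ideals $I_m$ are regular, so $\pi_jB_\infty=\Lambda^jV$ by Lemma~\ref{cotangent}. Put $\cO=k[[s]]$. By Proposition~\ref{depth}, $\tau_{\geq p+1}B_\infty$ has no $\Gamma$-homology in degrees $\leq2p$, and
\begin{equation}\label{identify}
H_{2p}(\Gamma;\tau_{\geq p}B_\infty)\cong H_p(\Gamma;\Lambda^pV)\cong(\Div^p\cO)_\Gamma.
\end{equation}
We restrict $\lambda$ to this group along $B_\infty\to\ult B(k)$.

\begin{prop}\label{residue}
The functional $\lambda$ is nonzero on the class of the divided power $\gamma_p(1)\in\Div^p\cO$.
\end{prop}
\begin{proof}
Truncating \eqref{cofiber} gives a cofiber sequence
\begin{equation}\label{truncated}
B_\infty[2p-1]\longrightarrow\tau_{\geq p}T_\infty\longrightarrow\tau_{\geq p}B_\infty,
\end{equation}
whose boundary map on $H_{2p}$ is $\lambda$. Put $P=\tau_{\geq1}T_\infty$ and $\bar B=\tau_{\geq1}B_\infty$, and take tensor powers over $k$.

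The group $\pi_c(\bar B^{\otimes p})$ vanishes for $c<p$. Otherwise it is a sum of tensor products of exterior powers of $V$, of total degree $c$. Proposition~\ref{depth} therefore gives
\[ H_j(\Gamma;\bar B^{\otimes p})=0\ \text{ for }j<2p,\qquad H_{2p}(\Gamma;\bar B^{\otimes p})\cong H_p(\Gamma;V^{\otimes p}).\]
The fiber of $P^{\otimes p}\to\bar B^{\otimes p}$ is $2p$-connective. So $H_j(\Gamma;P^{\otimes p})=0$ for $j<2p$. Homotopy orbits commute with each other and preserve connectivity, so
\begin{equation}\label{extended}
H_{2p-1}\bigl(\Gamma;(P^{\otimes p})_{h\Sigma_p}\bigr)=0.
\end{equation}

We first show that $\lambda\neq0$. In the dual Steenrod algebra, $\xi$ is a nonzero multiple of $\beta Q^1\tau_0$ if $p$ is odd \cite[Theorem III.2.3]{BMMS}. If $p=2$, it is a nonzero multiple of the square of the class of degree one. In either case $\xi$ lifts to the $p$th extended power of a map $k[1]\to k\wedge H\F_p$. Since $k\wedge H\F_p\to T_\infty$ is an equivariant $E_\infty$-map, $\xi$ factors equivariantly as
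\[ k[2p-2]\longrightarrow(P^{\otimes p})_{h\Sigma_p}\longrightarrow\tau_{\geq p}T_\infty.\]
Here we use that maps from $p$-connective objects lift uniquely to $\tau_{\geq p}T_\infty$. By \eqref{extended}, $\xi$ induces zero on $H_{2p-1}(\Gamma;k[2p-2])=H_1(\Gamma;k)$.

On the other hand, by Lemma~\ref{alpha} this induced map is the composite
\[ H_1(\Gamma;k)\xrightarrow{\ \theta\ }k=H_{2p-1}(\Gamma;B_\infty[2p-1])\longrightarrow H_{2p-1}(\Gamma;\tau_{\geq p}T_\infty),\]
and $\theta$ is surjective. So the second map is zero. By \eqref{truncated}, $\lambda$ is surjective.

Next, $H_{2p}(\Gamma;P^{\otimes p})\to H_{2p}(\Gamma;\bar B^{\otimes p})$ is surjective. Hence $p$-fold products lift to $\tau_{\geq p}T_\infty$, and $\lambda$ kills them. Under \eqref{identify}, this says that $\lambda$ kills the image of the multiplication map $\cO^{\otimes p}\to\Div^p\cO$. The cokernel of that map is the Frobenius twist of $\cO$, with $\gamma_p(y)$ corresponding to $y$. Since $1-s\in\Gamma$, its coinvariants are one-dimensional and spanned by $\gamma_p(1)$. As $\lambda\neq0$, it is nonzero on this class.
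\end{proof}

The element $\gamma_p(1)$ also lies in $\Div^p(k[[s^d]])$. By Proposition~\ref{depth} it defines a class
\[ \omega\in H_p(\Gamma';\Lambda^pV'),\]
whose image in $H_p(\Gamma;\Lambda^pV)$ is the class of Proposition~\ref{residue}.

\section{Nonrealizability at finite height.}

In this section we lift $\omega$ to $B(S)$. All group homology is that of $\Gamma'$, which we omit from the notation.

Let $Q$ be an $E_0$-algebra with a compatible $\Gamma'$-action and an invariant augmentation to $k$. Take the standard functorial simplicial resolution of $Q$ by polynomial $E_0$-algebras, and tensor it with $k$. This models $B(Q)$ by an augmented simplicial polynomial $k$-algebra with $\Gamma'$-action. Write $I=I(Q)$ for its augmentation ideal. We use three standard facts \cite[\S\S6--7]{Qui}, \cite[I.4.3]{Ill}.
\begin{enumerate}
\item $I/I^2\simeq\mathbb{L}_{Q/E_0}\otimes k$, and $I^j/I^{j+1}=\Sym^j(I/I^2)$.
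\item If $I/I^2$ has homotopy $U$ in degree $0$, $N$ in degree $1$, and no other, then $\pi_*(\bigoplus_jI^j/I^{j+1})$ is naturally the algebra $\Sym U\otimes\Lambda N$.
\item If $\pi_0I=0$, then $I^j$ is $j$-connective. This is Quillen's convergence theorem.
\end{enumerate}
By (3), if $Q/\fm Q=k$ then
\begin{equation}\label{converge}
H_{2p}(B(Q))\cong H_{2p}(B(Q)/I^{2p+1}).
\end{equation}

\begin{lemma}\label{etale}
Let $S'$ be the localization of $S$ at the kernel of its augmentation. Then $S'/\fm S'=k$, and $H_*(B(S))\to H_*(B(S'))$ is surjective.
\end{lemma}
\begin{proof}
The ring $S/\fm S$ classifies $A$-structures on $G_h$, and it is generated by the coefficients of the series $\rho(a)$. Over $\bar k$ we may change coordinates so that $[p](x)=x^{p^n}$. Then every coefficient $c$ of an endomorphism satisfies $c^{p^n}=c$. So $S/\fm S$ is ind-\'etale over $k$. Its localization at the augmentation is therefore $k$, and is obtained by inverting the idempotents with augmentation $1$.

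Each coefficient of $\rho(a)$ has a finite $\Gamma'$-orbit, since $k$ is finite. So the invariant idempotents are cofinal among these. Thus $B(S')$ is a filtered colimit of equivariant direct factors of $B(S)$.
\end{proof}

For each of the three rings $C$, define a chain complex of $\Gamma'$-modules
\[ Y^C=\colim_m\ult\, I(S_m^C)^p/I(S_m^C)^{2p+1},\]
filtered by the powers of $I$. By Lemma~\ref{cotangent} and (2),
\[ \pi_b\gr^jY^C=\Sym^{j-b}U^C\otimes\Lambda^bN^C\qquad(p\leq j\leq2p).\]
By Proposition~\ref{depth}, this module has no homology below degree $j$.

Let $Y$ be any finitely filtered complex with that last property. Following Deligne's d\'ecalage, define a subcomplex $DY$ by
\[ (DY)_b=\{y\in\Fil^{2p-b}Y_b:\partial y\in\Fil^{2p-b+1}Y_{b-1}\}.\]
For the induced filtration, $\gr^jDY=\tau_{\geq2p-j}\gr^jY$. This complex has no homology below degree $2p$, and its $H_{2p}$ is $H_j(\pi_{2p-j}\gr^jY)$. So $H_{2p-1}(\Fil^jDY)=0$ for all $j$, and there are natural exact sequences
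\begin{equation}\label{decalage}
H_{2p}(\Fil^{j+1}DY)\to H_{2p}(\Fil^jDY)\to H_j(\pi_{2p-j}\gr^jY)\to0.
\end{equation}
Taking $Y=Y^C$ and $j=p$ gives a surjection
\[ \ell^C\colon H_{2p}(DY^C)\longrightarrow H_p(\Lambda^pN^C).\]
The augmentations $S^C_m\to k$, the isomorphism \eqref{converge} for $Q=k$, and $\lambda$ together give a functional $\lambda^C\colon H_{2p}(DY^C)\to k$.

\begin{lemma}\label{leading}
The functional $\lambda^C$ factors through $\ell^C$.
\end{lemma}
\begin{proof}
For $Q=S_m^C$, give $I\otimes I^p$ the tensor product filtration, and put
\[ Y_2=\colim_m\ult(I\otimes I^p)/\Fil^{2p+1}.\]
Proposition~\ref{depth} shows that \eqref{decalage} applies to $Y_2$. Multiplication gives a filtered map $Y_2\to\Fil^{p+1}Y^C$.

For $p<j\leq2p$ we have $\pi_{2p-j}\gr^jY^C=\Sym^aU^C\otimes\Lambda^bN^C$, where $a=2j-2p>0$ and $b=2p-j$. The module $\pi_{2p-j}\gr^jY_2$ has a summand $U^C\otimes\Sym^{a-1}U^C\otimes\Lambda^bN^C$, which maps to it by multiplication. By Proposition~\ref{depth}, the induced map on $H_j$ is obtained by taking coinvariants of the surjection
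\[ \tilde U\otimes\Lambda^{a-1}\tilde U\otimes\Div^b\tilde N\longrightarrow\Lambda^a\tilde U\otimes\Div^b\tilde N,\]
where $\tilde U$ and $\tilde N$ are sums of copies of $k[[s^d]]$. So that map is surjective. Descending induction in \eqref{decalage} now shows that $H_{2p}(DY_2)$ surjects onto $H_{2p}(\Fil^{p+1}DY^C)$, and hence onto the kernel of $\ell^C$.

By (3), $I(k)\simeq\tau_{\geq1}B(k)$, and $\Fil^{2p+1}(I(k)\otimes I(k))$ is $(2p+1)$-connective. So the image of $H_{2p}(DY_2)$ in $H_{2p}(\ult B(k))$ lies in the image of $H_{2p}(\ult I(k)\otimes I(k))$. Lemma~\ref{products} shows that $\lambda$ kills it.
\end{proof}

\begin{theorem}\label{key}
The following holds for all sufficiently large multiples $h$ of $d$. Let $N$ be a $\Gamma'$-equivariant $E^{h\mu}$-module whose homotopy lies in degrees divisible by $2p-2$. Then the augmentation of $S$ does not factor as a composite $S\to\pi_0N\to k$ of $\Gamma'$-equivariant $E_0$-linear maps.
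\end{theorem}
\begin{proof}
Suppose that such a factorization exists for infinitely many $h$. Choose $\cU$ to contain the set of those $h$.

By Lemma~\ref{leading}, $\lambda^C$ induces a functional $\bar\lambda^C$ on $H_p(\Lambda^pN^C)$. These functionals are compatible with the maps \eqref{zigzag}, which induce the inclusions $N^{A_\fp}\subseteq N^\kappa=N^{\F_p}=V$. All three modules contain $V'$, so
\[ \bar\lambda^{A_\fp}(\omega)=\bar\lambda^\kappa(\omega)=\bar\lambda^{\F_p}(\omega).\]
For $C=\F_p$, facts (2) and (3) give $DY^C\simeq\tau_{\leq2p}\tau_{\geq p}B_\infty$. So the common value is nonzero by Proposition~\ref{residue}. Since $\ell^{A_\fp}$ is surjective, $\lambda^{A_\fp}\neq0$.

Over the local ring $S'$, the elements of $A\smallsetminus\fp$ act invertibly, so the universal $A$-structure extends to $A_\fp$. Thus the augmentations of the rings $S_m^{A_\fp}$ factor equivariantly through $S'$. By Lemma~\ref{etale} and \eqref{converge}, $\lambda^{A_\fp}$ factors through $H_{2p}(\ult B(S'))$. By Lemma~\ref{etale} again, $\lambda_k$ is nonzero on the image of $H_{2p}(B(S))$ for $\cU$-almost all $h$.

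But for $\cU$-almost all $h$, that image is contained in the image of $H_{2p}(B(\pi_0N))$. There $\lambda_k$ vanishes, by Lemma~\ref{vanishes} and naturality. This is a contradiction.
\end{proof}

\section{Conclusions.}

Since $L^A$ is a torsion-free $MU_*MU$-comodule and $E$ is Landweber exact, $E_*\otimes_LL^A$ embeds in $E_*\otimes A\otimes\Q$. The group $\Aut(G_h)$ acts on the latter through $E_*$ alone.

\begin{theorem}[Nonexistence at finite height]\label{morava}
For all sufficiently large multiples $h$ of $d$, and with $n=h[K_0:\Q_p]$, there is no spectrum $X$ admitting either of the following $\Aut(G_h)$-equivariant isomorphisms of $E_*$-modules:
\[ E_*X\cong E_*\otimes_LL^A,\qquad \pi_*L_{K(n)}(E\wedge X)\cong(E_*\otimes_LL^A)^\wedge_\fm.\]
\end{theorem}
\begin{proof}
Let $N$ be the $\mu$-homotopy fixed points of $E\wedge X$, or of $L_{K(n)}(E\wedge X)$. The group $\mu$ acts trivially on $S$, and its order is prime to $p$. So the homotopy of $N$ lies in degrees divisible by $2p-2$, and $\pi_0N$ is $S$ or $S^\wedge_\fm$. This contradicts Theorem~\ref{key}.
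\end{proof}

If $K$ is unramified or totally ramified, we may choose $K_0$ and $d$ with $d[K_0:\Q_p]=[K:\Q_p]$. The theorem then applies to every sufficiently large height divisible by $[K:\Q_p]$.

\begin{corollary}\label{BPcor}
There is no spectrum $X$ with $BP_*X\cong BP_*\otimes_LL^A$ as graded $BP_*$-modules.
\end{corollary}
\begin{proof}
Such an isomorphism rationalizes to $BP_*\otimes\pi_*X\otimes\Q\cong BP_*\otimes A\otimes\Q$. So $\pi_*X\otimes\Q$ lies in degree $0$, and the rational isomorphism is extended from degree $0$. Tensoring with $E_*$ gives an isomorphism $E_*X\cong E_*\otimes_LL^A$ of torsion-free modules. It is equivariant after rationalization, hence equivariant. Now apply Theorem~\ref{morava}.
\end{proof}

We now drop the standing hypotheses on $A$ and $\fp$.

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows from Corollary~\ref{BPcor}, since $BP_*X=BP_*\otimes_LMU_*X$.

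For sufficiency, let $F$ be the fraction field of $A$ and let $\Sigma$ be the set of maximal ideals with finite residue field. We first identify $L^{A_\fp}$ inside $L\otimes F=H_*(MU;F)$.

If $\fp\in\Sigma$, then $A_\fp=F\cap\Z_p$ by hypothesis. For $a\in A_\fp$, the series $[a](x)$ has coefficients in both $L\otimes F$ and $L\otimes\Z_p$. So $L^{A_\fp}=L\otimes A_\fp$.

If $\fp\notin\Sigma$, then every formal $A_\fp$-module is strictly isomorphic to the additive one in a unique way. Indeed, suppose it is additive modulo degree $j\geq2$, and choose $a$ with $a^j-a$ a unit. A unique substitution $x+cx^j$ removes the term of degree $j$ from $\rho(a)$. Commutation with $\rho(a)$ then removes all other terms of degree $j$ from the law and the action. So $L^{A_\fp}=H_*(MU;A_\fp)$.

Put $A'=\bigcap_{\fp\in\Sigma}A_\fp$ and $A''=\bigcap_{\fp\notin\Sigma}A_\fp$, where an empty intersection means $F$. Let $SA'$ be the Moore spectrum of $A'$, and let $X$ be the fiber of the difference map $SA'\vee HA''\to HF$. On $MU$-homology this map is
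\[ (L\otimes A')\oplus H_*(MU;A'')\longrightarrow L\otimes F.\]
At each maximal ideal $\fp$, one summand localizes to $L^{A_\fp}$ and the other to $L\otimes F$. So the map is surjective with kernel $L^A$, and $MU_*X\cong L^A$.
\end{proof}

\begin{corollary}[Ravenel's problem]\label{ravenel}
\
\begin{description}
\item[Global case] If $A$ is any order in a number field other than $\Q$, there is no spectrum $X$ with $MU_*X\cong L^A$.
\item[Local case] If $A$ is the ring of integers of a finite extension $K\neq\Q_p$ of $\Q_p$, there is no spectrum $X$ with $MU_*X\cong L^A$.
\item[$p$-typical case] For the same $A$, there is no spectrum $X$ with $BP_*X\cong V^A$.
\end{description}
\end{corollary}
\begin{proof}
The local case is immediate from Theorem~\ref{main}.

In the global case, infinitely many primes do not split completely. Choose one, $p$, which does not divide the index of $A$ in the maximal order. Then $A\otimes\Z_{(p)}$ is a Dedekind domain violating the condition of Theorem~\ref{main}, while $X_{(p)}$ would realize its classifying ring.

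In the $p$-typical case, suppose first that the residue field is larger than $\F_p$. The logarithm of the universal $A$-typical module then has no term in $x^p$, so $v_1$ acts by zero on $V^A\otimes\Q\neq0$. This is impossible, because $BP_*X\otimes\Q$ is free over $BP_*\otimes\Q$. If the residue field is $\F_p$, the map $BP_*\otimes_LL^A\to V^A$ is surjective, is a rational isomorphism, and has torsion-free source. So it is an isomorphism, and Corollary~\ref{BPcor} applies.
\end{proof}

The same argument excludes more general comodules over the Hopf algebroid $(L^A,L^AB)$ of formal $A$-modules.

\begin{corollary}
Let $A$ be the ring of integers of a finite extension $K\neq\Q_p$ of $\Q_p$. Let $M$ be a nonzero graded $L^AB$-comodule which is finitely presented over $L^A$, and suppose that $BP_*\otimes_LM$ lies in degrees divisible by $2p-2$. Then $M$ is not isomorphic, as an $MU_*MU$-comodule, to $MU_*X$ for any spectrum $X$.
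\end{corollary}
\begin{proof}
Suppose it is. After suspending, the lowest nonzero degree of $M$ is $0$. Choose $y\in M_0\smallsetminus\fp M_0$. It is primitive, so it defines an equivariant map $S\to E_0X$.

Take $d$ so large that the generators and relations of $M$ have degree less than $2(p^d-1)$. By \eqref{additive}, $E_0X\otimes_Sk$ is the fiber of $M$ at the additive $A$-module, so $y$ has nonzero image in it. The group $\Gamma'$ acts trivially on this fiber, since its elements are congruent to $x$ modulo degree $p^d$. Hence the augmentation of $S$ factors equivariantly through $E_0X$. By the hypothesis on degrees, $N=(E\wedge X)^{h\mu}$ has $\pi_0N=E_0X$ and has homotopy only in degrees divisible by $2p-2$. This contradicts Theorem~\ref{key}.
\end{proof}

\section{Appendix on the homology of groups of power series.}\label{appendix}

This appendix depends on nothing else in the paper. Consider the polynomials
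\[\prod_{i=1}^{2p}(1-s_i^j)-1,\qquad j\geq1.\]
Their only common zero in $\bar\F_p^{\,2p}$ is the origin, because every nonzero element of $\bar\F_p$ is a root of unity. By the Hilbert basis theorem, we can choose $r$ so that this is already true of those with $j\leq r$. Setting variables to zero shows that the same holds with any number $a\leq2p$ of variables.

Let $\Delta\subseteq1+s\Z[[s]]$ be a subgroup containing $1-s^j$ for $1\leq j\leq r$. Let $k$ be a field of characteristic $p$, and put $\cO=k[[s]]$, $\cK=k((s))$ and $V=\cK/\cO$. Tensor products are algebraic and taken over $k$.

\begin{prop}\label{depth}
Let $W=W_1\otimes\dots\otimes W_l$, where each $W_i$ is $\Sym^{a_i}(V^{\oplus c_i})$ or $\Lambda^{a_i}(V^{\oplus c_i})$, and suppose $a=\sum a_i\leq2p$. Form $\tilde W$ by replacing these factors with $\Lambda^{a_i}(\cO^{\oplus c_i})$ and $\Div^{a_i}(\cO^{\oplus c_i})$ respectively. Then
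\[ H_j(\Delta;W)=0\ \text{ for }j<a,\qquad H_a(\Delta;W)\cong\tilde W_\Delta.\]
Up to sign, the isomorphism is compatible with the multiplication maps of symmetric, exterior and divided powers. It is also compatible with enlarging $\Delta$ and with the substitution $s\mapsto s^d$.
\end{prop}
\begin{proof}
The Koszul complexes
\[ \Lambda(\cO^{\oplus c})\otimes\Sym(\cK^{\oplus c}),\qquad\Div(\cO^{\oplus c})\otimes\Lambda(\cK^{\oplus c})\]
are differential graded algebras resolving $\Sym(V^{\oplus c})$ and $\Lambda(V^{\oplus c})$ \cite[I.4.3]{Ill}. Tensoring their homogeneous parts gives an exact sequence of $\Delta$-modules
\[0\to\tilde W\to C_{a-1}\to\dots\to C_0\to W\to0.\]
It suffices to show that each $C_i$ has zero homology. The isomorphism is then an iterated connecting map, and the compatibilities follow from those of the Koszul complexes.

Each $C_i$ is a sum of modules $Z$ of the following form. The module $Z$ is a tensor product of symmetric, exterior and divided powers of $\cO^{\oplus c}$ or $\cK^{\oplus c}$, of positive degrees $b_1,\dots,b_t$ with sum $a$. At least one factor, say the first, is a power of $\cK^{\oplus c}$. The ring
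\[ \mathcal{R}=k[s_1,\dots,s_a]^{\Sigma_{b_1}\times\dots\times\Sigma_{b_t}}\]
acts on $Z$, commuting with $\Delta$. The element $\sigma=s_1\cdots s_{b_1}$ acts invertibly, and $1-s^j\in\Delta$ acts as $\prod_i(1-s_i^j)\in\mathcal{R}$.

Since $\Delta$ is abelian, it acts trivially on $H_*(\Delta;Z)$. So this $\mathcal{R}$-module is killed by the ideal generated by the elements $\prod_i(1-s_i^j)-1$ with $j\leq r$. The ring $k[s_1,\dots,s_a]$ is integral over $\mathcal{R}$. By the choice of $r$ and the Nullstellensatz, that ideal therefore contains a power of $\sigma$. Hence $H_*(\Delta;Z)=0$.
\end{proof}

Replacing $s$ by $s^d$ gives the statement used above for $\Gamma'$ and $V'$.

\end{document}
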